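\documentclass[12pt,twoside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Koz}{Koz}
\newcommand{\C}{\mathbb C}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\title{On Campana's core and smooth morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D06; Secondary 14D07, 14E30}
\keywords{core, special varieties, Bogomolov sheaves, birational variation,
Higgs sheaves}

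\begin{document}

\begin{abstract}
We prove that the dimension of Campana's core is superadditive for every log
smooth family. It is additive for smooth proper families whose rational
quotients have good minimal models, but not for open fibers. We also bound the
variation of any family with good minimal models that is rationally dominated
by a smooth family.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

This paper is about the effect of a smooth morphism on Campana's core. The
ground field is $\C$. A \emph{log pair} is a smooth projective variety together
with a reduced simple normal crossing divisor, possibly zero.

\begin{defn}\label{def-family}
A \emph{log smooth family} $f\colon (X,E)\to (Y,D)$ is a surjective morphism of
log pairs with connected fibers such that $f^{-1}(D)\subset E$ and such that $X$
and all strata of $E$ are smooth over $Y\setminus D$. We write $(F,E_F)$ for a
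very general fiber.
\end{defn}

For such a family, Popa \cite{Po} conjectured that
\begin{equation}\label{eq-popa}
\kappa(X,K_X+E)=\kappa(F,K_F+E_F)+\kappa(Y,K_Y+D).
\end{equation}
Popa--Schnell \cite{PS2}, Park \cite{Pa}, and Fujino--Fujisawa \cite{FF} showed,
in increasing generality, that being of log general type descends from the total
space to the base. They also derived \eqref{eq-popa} from the conjectures of the
minimal model program; see also \cite{C4}. A proof of \eqref{eq-popa} in general
has recently been announced in \cite{O1} and \cite{O2}.

The Kodaira dimension does not measure how much of a variety is of general type.
For example, it does not distinguish $\mathbb P^2$ from the product of
$\mathbb P^1$ and a curve of genus two. The invariant designed for this purpose
is the \emph{core}
\[
c\colon X\dashrightarrow C(X,E)
\]
of \cite{C1} and \cite{C2}. It is the largest fibration whose orbifold base is of
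general type. Its dimension $\ess(X,E):=\dim C(X,E)$ is the largest $p$ for which
$\Omega^p_X(\log E)$ contains a line bundle of Iitaka dimension $p$. The pair is
\emph{special} if $\ess(X,E)=0$. Conjecturally, the core governs the Kobayashi
pseudometric and the distribution of integral points on $X\setminus E$.

Our main theorem is the counterpart, for the core, of the inequality $\leq$ in
\eqref{eq-popa}. It assumes no conjecture and no condition on the fibers or the
base.

\begin{thm}[Superadditivity]\label{thm-super}
Let $f\colon (X,E)\to (Y,D)$ be a log smooth family. Then the image of $F$ in
$C(X,E)$ has dimension $\ess(X,E)-\ess(Y,D)$, and this dimension is at most
$\ess(F,E_F)$. In particular,
\[
\ess(X,E)\leq \ess(F,E_F)+\ess(Y,D).
\]
\end{thm}

The following consequence can be stated without orbifolds.

\begin{cor}\label{cor-image}
In Theorem \ref{thm-super}, let $g\colon X\dashrightarrow Z$ be a dominant
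rational map to a variety of general type. Then
\[
\dim Z\leq \dim g(F)+\ess(Y,D).
\]
In particular, if $(Y,D)$ is special, then $F$ already dominates $Z$.
\end{cor}

\begin{rem}
If $K_X+E$ is big, then Theorem \ref{thm-super} says that $K_Y+D$ is big. This is
the descent theorem \cite[Corollary 1.7]{FF}. A Lefschetz pencil on a surface of
general type shows that smoothness cannot be dropped. The difficulty in general
is that the cores of the fibers are only rational images of them. They need not
form a smooth family over $Y\setminus D$, so \eqref{eq-popa} does not apply to
them.
\end{rem}

Campana conjectured that a smooth family of canonically polarized manifolds over
a special base is isotrivial. This strengthens Viehweg's hyperbolicity
conjecture. After work of Jabbusch--Kebekus \cite{JK} and Campana--P\u aun
\cite{CP}, it was proved by Taji \cite{T1}. It was extended to log general type
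fibers in \cite{WW} and to fibers with good minimal models in \cite{T2}. In these
results the family whose variation is measured is itself smooth. We show that it
only needs to be dominated by a smooth family.

\begin{thm}[Variation of rational images]\label{thm-var}
Let $f\colon (X,E)\to (Y,D)$ be a log smooth family. Let $Z\to Y$ be a surjective
morphism of projective varieties such that there is a dominant rational map
$X\dashrightarrow Z$ over $Y$. Assume that the geometric generic fiber of
$Z\to Y$ has a good minimal model. Then
\[
\Var(Z/Y)\leq \ess(Y,D).
\]
\end{thm}

For $Z=X$ and $E=f^{-1}(D)$ this is Taji's theorem \cite{T2}. Theorem
\ref{thm-var} also applies to the \emph{rational quotient}, that is, the base of
the maximal rationally connected fibration. So it gives a form of Viehweg
hyperbolicity for uniruled fibers.

\begin{cor}\label{cor-mrc}
Let $f\colon (X,E)\to (Y,D)$ be a log smooth family such that the rational
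quotient of $F$ has a good minimal model. If the rational quotients of the fibers
have maximal variation, then $K_Y+D$ is big. If $(Y,D)$ is special, then they
form a birationally isotrivial family.
\end{cor}

We next ask when equality holds in Theorem \ref{thm-super}. The answer depends on
whether the fibers are proper.

\begin{thm}[Additivity]\label{thm-add}
Let $f\colon (X,E)\to (Y,D)$ be a log smooth family with $E=f^{-1}(D)$. Assume
that the rational quotient of $F$ has a good minimal model. Then
\[
\ess(X,E)=\ess(F)+\ess(Y,D).
\]
\end{thm}

We do not know how to prove Theorem \ref{thm-add} without this hypothesis. It
holds if the rational quotient is of general type or has dimension at most three,
and the minimal model program predicts that it always holds. A proof of the
abundance conjecture has been announced in \cite{O3}. Nothing in this paper uses
\cite{O1}, \cite{O2}, or \cite{O3}.

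For open fibers, the exact analogue of \eqref{eq-popa} is false.

\begin{thm}\label{thm-ex}
There is a log smooth family $(X,E)\to(\mathbb P^1,\{0,\infty\})$ such that
$(X,E)$ is a special threefold and every fiber over $\C^*$ is a surface of log
general type.
\end{thm}

Finally, the method extends the superadditivity of the Kodaira dimension, in its
numerical form, from the canonical bundle to all line bundles of differential
forms. Here $\kappa_\sigma$ is Nakayama's numerical dimension.

\begin{thm}\label{thm-forms}
Let $f\colon (X,E)\to (Y,D)$ be a log smooth family with $K_Y+D$
pseudo-effective. Then every invertible subsheaf
$\mathscr M\subset\Omega^p_X(\log E)$ satisfies
\[
\kappa(X,\mathscr M)\leq \kappa(F,\mathscr M|_F)+\kappa_\sigma(Y,K_Y+D).
\]
\end{thm}

The proofs rest on the Higgs sheaves of Viehweg--Zuo \cite{VZ}, in the form given
by \cite{PS1}, \cite{Pa}, and \cite{FF}, and on Viehweg's fiber product trick. We
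run this construction for multivalued forms of any degree. Such forms can be
pulled back from a rational image, whatever its singular fibers are. The
construction only yields a tensor on $Y$ that is positive up to a
pseudo-effective error, and removing this error was the main obstacle in
\cite{T2}. We keep the error and show that it descends to an orbifold base. The
idea of passing to the orbifold base is due to \cite{JK} and \cite{T1}. The
reduction to the fibers of the core in Theorem \ref{thm-add} follows \cite{C4}.

The paper is organized as follows. Section \ref{sec2} fixes notation and states
the results that we quote. Section \ref{sec3} gives a criterion for a fibration
to be of general type. Section \ref{sec4} constructs the tensors to which the
criterion is applied. Section \ref{sec5} proves the statements above, except for
Theorem \ref{thm-ex}, which is proved in Section \ref{sec6}.

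\section{Preliminaries}\label{sec2}

All fields contain $\C$. We write $\Omega_K=\Omega^1_{K/\C}$ for a field $K$, and
$\Omega_{(Y,D)}=\Omega^1_Y(\log D)$ for a log pair. The letter $k$ always denotes
$\C(Y)$. An open set is \emph{big} if its complement has codimension at least
two.

\subsection{Rational tensors}

\begin{say}[Orders]
Let $u$ be a nonzero rational section of a vector bundle $\mathscr V$ on a smooth
variety. For a prime divisor $P$, let $\ord_Pu$ be the least order along $P$ of
the coordinates of $u$ in a local frame. Put $\dv u=\sum_P(\ord_Pu)P$. Then $u$
defines a saturated inclusion $\mathscr O(\dv u)\subset\mathscr V$, and orders
are additive under tensor products. For $u\in\Omega_k^{\otimes N}$, the divisor
$\dv u$ is computed in $\Omega_{(Y,D)}^{\otimes N}$.

A \emph{multivalued section} of $\mathscr V$ is a rational section with
coordinates in a finite extension of the function field. It is \emph{regular} if
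its coordinates are locally integral over the structure sheaf. Regularity can be
checked in codimension one, and $u$ is regular if and only if some tensor power
of $u$ is.
\end{say}

A rational section of $(\Omega^p_T)^{\otimes m}$ is \emph{logarithmic} if it is
regular in $\Omega^p(\log Q)^{\otimes m}$ at the generic point of every prime
divisor $Q$ on every smooth model of $T$. On a log pair $(T,E_T)$, the global
sections of $\Omega^p_T(\log E_T)^{\otimes m}$ are logarithmic. The next lemma
holds over any ground field of characteristic zero.

\begin{lem}\label{lem-log}
Let $g\colon W\to T$ be a dominant morphism of smooth varieties.
\begin{itemize}
\item[(i)] If a prime divisor $P\subset W$ dominates a prime divisor
$Q\subset T$, then $g^*\Omega^1_T(\log Q)\to\Omega^1_W(\log P)$ is split
injective at the generic point of $P$.
\item[(ii)] A rational section of $(\Omega^p_T)^{\otimes m}$ is logarithmic if
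its pull-back to $W$ is.
\end{itemize}
\end{lem}

\begin{proof}
If $t$ is a local equation of $Q$, then $g^*(dt/t)$ has nonzero residue along
$P$. Moreover, $\Omega^1_Q\to\Omega^1_P$ is generically injective. This gives
(i). Every divisor on a model of $T$ is dominated by a divisor on a model of $W$,
so (ii) follows.
\end{proof}

\begin{say}[Relative forms]\label{say-koszul}
Let $f\colon(X,E)\to(Y,D)$ be as in Definition \ref{def-family}, possibly with
disconnected fibers. There is a big open set $Y^\circ\subset Y$ over which $f$ is
flat and $f^*\Omega_{(Y,D)}$ is a subbundle of $\Omega_{(X,E)}$. Indeed, over a
general point of $D$ the equation of $D$ pulls back to a monomial in equations of
$E$, and the strata lying over $D$ are smooth over $D$. We shrink $Y^\circ$
freely, keeping it big.

The quotient bundle is $\Omega^1_{X/Y}(\log E)$. The Koszul filtration
$\Koz^\bullet$ of $\Omega^i_X(\log E)$ is a filtration by subbundles, with graded
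pieces $f^*\Omega^a_Y(\log D)\otimes\Omega^{i-a}_{X/Y}(\log E)$. It gives exact
sequences
\begin{equation}\label{eq-koszul}
0\to f^*\Omega_{(Y,D)}\otimes\Omega^{i-1}_{X/Y}(\log E)\to\Koz^0/\Koz^2\to
\Omega^i_{X/Y}(\log E)\to0.
\end{equation}
\end{say}

\begin{say}[Fiber powers]
Let $f$ be a log smooth family and let $\rho\geq1$. Form the $\rho$-fold fiber
power of $(X,E)$ over $Y\setminus D$. By resolution of singularities, it extends
to a log smooth family $(X^{(\rho)},E^{(\rho)})\to(Y,D)$ whose projections
$p_j\colon X^{(\rho)}\to X$ are morphisms with $p_j^{-1}(E)\subset E^{(\rho)}$.
\end{say}

\subsection{The core}

It is convenient to describe fibrations by their function fields.

\begin{defn}
Let $(X,E)$ be a log pair. Let $L\subset\C(X)$ be a subfield that is
algebraically closed in $\C(X)$, of transcendence degree $p$. Put
\[
S_m(L)=(\textstyle\bigwedge^p\Omega_L)^{\otimes m}\cap
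H^0\bigl(X,\Omega^p_X(\log E)^{\otimes m}\bigr).
\]
We say that $L$ is \emph{of general type} if, for some $m$, the ratios of
elements of $S_m(L)$ contain a transcendence basis of $L$. The field $\C$ is of
general type by convention.
\end{defn}

These notions depend only on $X\setminus E$, and they are unchanged by proper
birational modifications of $X\setminus E$. A field of general type remains so if
$E$ is enlarged.

\begin{thm}[{Bogomolov, Campana; see \cite{C1}, \cite[Th\'eor\`eme 10.1]{C2},
\cite[Theorems 4.14 and 4.15]{C3}, \cite{Lu}}]\label{thm-core}
Let $(X,E)$ be a log pair.
\begin{itemize}
\item[(i)] An invertible subsheaf of $\Omega^p_X(\log E)$ has Iitaka dimension at
most $p$. If equality holds, then it is generically spanned by
$\bigwedge^p\Omega_L$ for a field $L$ of general type of transcendence degree
$p$.
\item[(ii)] There is a field $L_X$ of general type that contains all the others.
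It is the function field of $C(X,E)$.
\item[(iii)] Let $\nu\colon X_1\to X$ be a birational morphism such that
$(X_1,\nu^{-1}(E))$ is a log pair and $X_1\to C(X,E)$ is a morphism. Then its
very general fiber, with the induced boundary, is special.
\end{itemize}
\end{thm}

For a log smooth family, pulling back logarithmic forms shows that
$L_Y\subset L_X$.

\subsection{Positivity theorems}

Let $B$ be a smooth projective variety, and let $\Delta=\sum(1-1/m_Q)Q$ have
simple normal crossing support, with $m_Q\in\mathbb Z_{>0}\cup\{\infty\}$. Put
$m_Q=1$ for all other prime divisors. The orbifold cotangent bundle
$\Omega(\pi,\Delta)$ is a vector bundle on an adapted finite cover $\pi$ of $B$.
Over a general point of $Q=\{z_1=0\}$ it has the frame
\begin{equation}\label{eq-frame}
z_1^{1/m_Q}\,\frac{dz_1}{z_1},\ dz_2,\ \dots,\ dz_b .
\end{equation}

\begin{thm}[{Campana--P\u aun, \cite[Theorems 7.11 and 1.3]{CP}}]\label{thm-cp}
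\leavevmode
\begin{itemize}
\item[(i)] If there are a big line bundle $\mathscr L$ on $B$ and a nonzero
homomorphism $\pi^*\mathscr L\to\Omega(\pi,\Delta)^{\otimes N}$ with $N\geq1$,
then $K_B+\Delta$ is big.
\item[(ii)] If $(Y,D)$ is a log pair with $K_Y+D$ pseudo-effective, then every
torsion-free quotient of $\Omega_{(Y,D)}^{\otimes N}$ has pseudo-effective
determinant.
\end{itemize}
\end{thm}

\begin{thm}[{Fujino--Fujisawa, \cite[Theorems 6.1 and 3.3]{FF}}]\label{thm-ff}
Let $h\colon(W,E_W)\to(Y',D')$ be as in Definition \ref{def-family}, possibly with
disconnected fibers, and let $s\geq0$. There are vector bundles
$\mathscr H_0,\dots,\mathscr H_s$ and $\mathscr H_{s+1}=0$ on $Y'$, and
homomorphisms $\theta\colon\mathscr H_j\to\Omega_{(Y',D')}\otimes\mathscr H_{j+1}$,
with the following properties.
\begin{itemize}
\item[(i)] Over a big open set,
$\mathscr H_j=R^jh_*\Omega^{s-j}_{W/Y'}(\log E_W)$, and $\theta$ is the
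connecting homomorphism of \eqref{eq-koszul}.
\item[(ii)] If $\mathscr K$ is the kernel of $\theta$ on $\mathscr H_j$, then
$\mathscr K^\vee$ is weakly positive. In particular, each of its torsion-free
quotients has pseudo-effective determinant.
\end{itemize}
\end{thm}

Here $\bigoplus\mathscr H_j$ is the lower canonical extension of the system of
Hodge bundles of the $s$-th cohomology of the open fibers. The description of
$\theta$ is that of Katz--Oda, as used in the proof of \cite[Theorem 4.2]{FF}.
Property (ii) goes back to Zuo \cite{Z} in the pure case.

\section{A criterion for fibrations of general type}\label{sec3}

The following theorem refines the descent argument of \cite{JK} and \cite{T1} by
allowing a pseudo-effective error.

\begin{thm}\label{thm-crit}
Let $(Y,D)$ be a log pair, and let $L$ be a subfield of $k$ that is algebraically
closed in $k$. Let $H$ be an effective divisor on $Y$ such that
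$H^0(Y,\mathscr O_Y(H))$ contains a transcendence basis $c_1,\dots,c_b$ of $L$.
Assume that there is a nonzero $u\in\Omega_L^{\otimes N}\otimes_Lk$ such that
$\dv u-H$ is pseudo-effective. Then $L$ is of general type.
\end{thm}

\begin{proof}
We may assume that $b\geq1$. Then $H\neq0$, and so $N\geq1$.

\smallskip\noindent\emph{Step 1. Choice of models.}
There are a smooth projective model $B$ of $L$, a birational morphism
$\nu\colon Y_1\to Y$, and a morphism $\mu\colon Y_1\to B$ such that:
\begin{itemize}
\item[(a)] $(1:c_1:\dots:c_b)$ is a morphism $B\to\mathbb P^b$;
\item[(b)] $(Y_1,D_1:=\nu^{-1}(D))$ is a log pair, and $Y_1$ and all strata of
$D_1$ are smooth over the complement of a simple normal crossing divisor
$\Sigma\subset B$;
\item[(c)] every prime divisor whose image in $B$ has codimension at least two is
$\nu$-exceptional.
\end{itemize}
To obtain them, start with any model satisfying (a) on which $\nu^{-1}(D)$ has
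simple normal crossings. Flatten it by modifying $B$ outside the open set where
the strata are smooth, and then resolve over the complement of that set.

Let $A$ be the pull-back to $B$ of the hyperplane at infinity. It is big, and
$\mu^*A\leq\nu^*H$. Write $\dv_1u$ for the divisor of $u$ in
$\Omega_{(Y_1,D_1)}^{\otimes N}$. Since
$\nu^*\Omega_{(Y,D)}\subset\Omega_{(Y_1,D_1)}$, we have
$\dv_1u\geq\nu^*\dv u$. Hence $\dv_1u-\mu^*A$ is pseudo-effective.

\smallskip\noindent\emph{Step 2. The tensor comes from $B$.}
Write $u=\sum g_iu_i$, where the $u_i$ form a basis of $\Omega_L^{\otimes N}$ and
$g_i\in k$. Multiplying $u$ by a rational function, we may assume that one $g_i$
equals $1$. By (b), over a dense open subset of $B$ the $u_i$ are part of a
frame. There $-\dv_1u$ is the least effective divisor that bounds the poles of
all $g_i$. On a very general fiber of $\mu$, it is effective and its negative is
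pseudo-effective, so it is zero. Thus the $g_i$ are constant on general fibers,
and $u\in\Omega_L^{\otimes N}$.

\smallskip\noindent\emph{Step 3. The orbifold base.}
Let $Q\subset B$ be a prime divisor, and consider the components of $\mu^*Q$ that
dominate $Q$. If all of them lie in $D_1$, let $P_Q$ be any of them and put
$m_Q=\infty$. Otherwise, among those not in $D_1$, let $P_Q$ be one of least
multiplicity, and let $m_Q$ be this multiplicity. Then
$\Delta=\sum(1-1/m_Q)Q$ is supported on $\Sigma$.

Let $t_Q\in\mathbb Q$ be the order of $u$ along $Q$ with respect to the frame
\eqref{eq-frame}, and put $T=\sum t_QQ$. At a general point of $P_Q$, the forms
\eqref{eq-frame} pull back to part of a frame of $\Omega_{(Y_1,D_1)}$. Therefore
\[
\dv_1u=\mu^*T+G,
\]
where the support of $G$ does not dominate $B$ and contains no $P_Q$.

\smallskip\noindent\emph{Step 4. The divisor $T$ is big.}
By Step 1, there is a locally integrable function $\varphi$ on $Y_1$ such that
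\[
[\mu^*(T-A)+G]+dd^c\varphi\geq0
\]
as a current, where $dd^c\log|z|=[z=0]$. Over a dense Zariski open subset of $B$,
the function $\varphi$ is plurisubharmonic, hence constant on the compact
connected fibers. There $\varphi=\varphi_B\circ\mu$, with $\varphi_B$
plurisubharmonic.

Let $Q=\{z=0\}$ be a prime divisor with coefficient $t$ in $T-A$. Then
$\varphi+t\log|z\circ\mu|$ is plurisubharmonic near a general point of $P_Q$, and
$\mu$ is open at such a point. So $\varphi_B+t\log|z|$ is bounded above near a
general point of $Q$, and extends there as a plurisubharmonic function.
Plurisubharmonic functions also extend across analytic sets of codimension two.
Hence $[T-A]+dd^c\varphi_B\geq0$ on $B$. Thus $T-A$ is pseudo-effective and $T$
is big.

\smallskip\noindent\emph{Step 5. Conclusion.}
Choose $\ell>0$ such that $\ell T$ is integral. Then $u^{\otimes\ell}$ gives a
nonzero homomorphism
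$\pi^*\mathscr O_B(\ell T)\to\Omega(\pi,\Delta)^{\otimes\ell N}$. By Theorem
\ref{thm-cp}(i), $K_B+\Delta$ is big.

It remains to check that $H^0(B,m(K_B+\Delta))\subset S_m(L)$ for divisible $m$.
Such a section is logarithmic, so it is regular along the components of $D$. Let
$P\not\subset D$ be a prime divisor of $Y$. By (c), it dominates either $B$ or a
prime divisor $Q$. In the first case there is no pole along $P$. In the second
case $P$ has multiplicity at least $m_Q$ in $\mu^*Q$, so the forms
\eqref{eq-frame} are regular along $P$. This proves the inclusion.
\end{proof}

\section{Higgs sheaves of multivalued forms}\label{sec4}

Fix a log smooth family $f\colon(X,E)\to(Y,D)$ and a finite extension $\Phi$ of
$\C(X)$.

\begin{defn}\label{def-form}
An \emph{$(a,s)$-form} is an element
$\omega\in\Omega_k^{\otimes a}\otimes_k\Omega^s_{\Phi/k}$. It is \emph{regular} if
it is a regular multivalued section of
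\[
f^*\Omega_{(Y,D)}^{\otimes a}\otimes\Omega^s_{X/Y}(\log E)
\]
over some big open subset of $Y$.

Let $L'\subset\Phi$ be a subfield whose elements are algebraic over $k$. We say
that $\omega$ is \emph{basic over $L'$} if there is a field $\Lambda$ with
$L'\subset\Lambda\subset\Phi$ such that
\[
\trdeg_{L'}\Lambda=\trdeg_k k\Lambda
\]
and $\omega$ is the image of an element of
$\Omega_{L'}^{\otimes a}\otimes_{L'}\Omega^s_{\Lambda/L'}$.
\end{defn}

In other words, a basic form is pulled back from a family over a model of $L'$.
Nothing is assumed about the singular fibers of that family. The next theorem is
the main tool of the paper.

\begin{thm}\label{thm-higgs}
Let $\omega\neq0$ be an $(a,s)$-form. Let $\phi_1,\dots,\phi_l\in\Phi^*$ be
algebraic over $k$, and put $L'=\C(\phi_1,\dots,\phi_l)$. Assume that $\omega$
and all $\phi_i\omega$ are regular.
\begin{itemize}
\item[(i)] There are a nonzero $u\in\Omega_k^{\otimes N}$, for some $N\geq0$, and
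an effective divisor $H$ on $Y$ such that $\dv u-H$ is pseudo-effective and
$\kappa(Y,H)\geq\trdeg_\C L'$.
\item[(ii)] If $\omega$ is basic over $L'$, then every $\phi_i$ is algebraic over
the function field $L_Y$ of the core of $(Y,D)$.
\end{itemize}
\end{thm}

We will use the following form of the Viehweg--Zuo construction twice. It
controls both the poles and the directions of the Higgs field.

\begin{lem}\label{lem-funct}
Let $h$, $\mathscr H_j$, and $\theta$ be as in Theorem \ref{thm-ff}. Work over an
open subset of $Y'$ on which Theorem \ref{thm-ff}(i) and \eqref{eq-koszul} hold.
Consider a commutative diagram
\[
\xymatrix{(W,E_W)\ar[r]^-{\psi}\ar[d]_-h&(T,E_T)\ar[d]^-g\\
(Y',D')\ar[r]_-{\tau}&(B,D_B)}
\]
of smooth varieties with simple normal crossing divisors, such that
$\psi^{-1}(E_T)\subset E_W$, $\tau^{-1}(D_B)\subset D'$, and
$g^*\Omega^1_B(\log D_B)$ is a subbundle of $\Omega^1_T(\log E_T)$. Let
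$\mathscr F_j\subset\mathscr H_j$ be the image of
$R^jh_*\psi^*\Omega^{s-j}_{T/B}(\log E_T)$. Then $\theta(\mathscr F_j)$ lies in
the image of $\tau^*\Omega^1_B(\log D_B)\otimes\mathscr F_{j+1}$.
\end{lem}

\begin{proof}
The sequence \eqref{eq-koszul} for $g$ consists of vector bundles, so it stays
exact after pull-back by $\psi$. The result maps to the sequence
\eqref{eq-koszul} for $h$. Now compare the connecting homomorphisms, using the
projection formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-higgs}]
\emph{Step 1. Choice of models.}
In case (ii), let $L''$ be the algebraic closure of $L'$ in $\Lambda$. Otherwise
put $L''=L'$. Enlarging $\Phi$, we may assume that it contains a finite Galois
extension $k'$ of $k$ with $L''\subset k'$.

In case (ii), write $\omega=\sum\beta_\lambda\otimes\omega_\lambda$, where the
$\beta_\lambda$ form a basis of $\Omega_{L''}^{\otimes a}$ and
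$\omega_\lambda\in\Omega^s_{\Lambda/L''}$. The $\beta_\lambda$ remain linearly
independent over $k'$. As $\omega$ is regular, the image of each $\omega_\lambda$
in $\Omega^s_{\Phi/k'}$ is logarithmic over $k'$. By the condition on
transcendence degrees, $k'\Lambda$ is the fraction field of
$\Lambda\otimes_{L''}k'$. Lemma \ref{lem-log}(ii) now shows that $\omega_\lambda$
is logarithmic over $L''$. Hence there are a smooth projective model $T\to B$ of
$L''\subset\Lambda$ and a simple normal crossing divisor $E_T$ such that all
$\omega_\lambda$ are sections of $\Omega^s_{T/B}(\log E_T)$ over a dense open
subset of $B$.

In both cases, choose a model $h\colon(W,E_W)\to(Y',D')$ of $k'\subset\Phi$ as in
Theorem \ref{thm-ff}, with morphisms $\psi\colon W\to X$ and
$\tau\colon Y'\to Y$ such that $\psi^{-1}(E)\subset E_W$ and
$\tau^{-1}(D)\subset D'$. In case (ii), we also require that $W\to T$ and
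$Y'\to B$ be morphisms, and that $E_W$ contain the preimage of $E_T$.

\smallskip\noindent\emph{Step 2. Iterating the Higgs field.}
Let $H'$ be the least effective divisor on $Y'$ with $\dv\phi_i+H'\geq0$ for all
$i$. Outside codimension two, $\mathscr O(H')$ is generated by $1$ and the
$\phi_i$. We work over the preimage of a small enough big open set
$Y^\circ\subset Y$, over which $\tau$ is finite.

Apply Lemma \ref{lem-funct} to $W\to X$. The regularity of $\omega$ and of the
$\phi_i\omega$ gives a nonzero homomorphism
\[
\mathscr O(H')\to\tau^*\Omega_{(Y,D)}^{\otimes a}\otimes\mathscr F_0 .
\]
By the lemma, $\theta^j\omega$ defines a homomorphism
$\mathscr O(H')\to\tau^*\Omega_{(Y,D)}^{\otimes(a+j)}\otimes\mathscr F_j$ for each
$j$. Let $j$ be the largest index with $\theta^j\omega\neq0$, and let
$\mathscr K=\ker(\theta|_{\mathscr H_j})$. Then $\theta^j\omega$ takes values in
$\tau^*\Omega_{(Y,D)}^{\otimes(a+j)}\otimes\mathscr K$. It therefore gives a
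nonzero homomorphism
\begin{equation}\label{eq-vz}
\mathscr K^\vee\otimes\mathscr O(H')\to\tau^*\Omega_{(Y,D)}^{\otimes(a+j)} .
\end{equation}

At the generic point, \eqref{eq-vz} determines a torsion-free quotient of
$\mathscr K^\vee$ on all of $Y'$, of some rank $r\geq1$. Its determinant is
pseudo-effective by Theorem \ref{thm-ff}(ii). Take the $r$-th exterior power of
the image of \eqref{eq-vz} and embed it in the $r$-th tensor power. We obtain a
nonzero $u'\in\Omega_{k'}^{\otimes N'}$, with $N'=r(a+j)$, and a pseudo-effective
divisor $P$ on $Y'$ such that
\[
\dv u'\geq rH'+P\quad\text{over }Y^\circ .
\]
Here $\dv u'$ is computed in $\tau^*\Omega_{(Y,D)}^{\otimes N'}$. Put
$H=\tau_*H'$. Then $\tau_*\dv u'-H$ is pseudo-effective.

In case (ii), apply Lemma \ref{lem-funct} to $W\to T$ over a small dense open
subset of $Y'$. It shows that $\theta^j\omega_\lambda$ lies in
$\Omega_{L''}^{\otimes j}\otimes\mathscr H_j$ at the generic point. Hence
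\begin{equation}\label{eq-basic}
u'\in\Omega_{L''}^{\otimes N'}\otimes_{L''}k'.
\end{equation}

\smallskip\noindent\emph{Step 3. Taking norms.}
Let $\Gamma=\Gal(k'/k)$ have order $n$, and put
\[
u=\sum\gamma_1u'\otimes\dots\otimes\gamma_nu',
\]
where the sum is over all orderings of $\Gamma$. This tensor is nonzero because a
symmetric algebra is a domain. It is $\Gamma$-invariant, so
$u\in\Omega_k^{\otimes N}$ with $N=nN'$. If $Q'\subset Y'$ lies over a prime
divisor $Q\subset Y$ with ramification index $e$, then
\[
e\ord_Qu\ \geq\ \sum_{\gamma\in\Gamma}\ord_{Q'}\gamma u'
\ =\ e\cdot(\text{coefficient of $Q$ in }\tau_*\dv u').
\]
Thus $\dv u-H$ is pseudo-effective.

The coefficients of the polynomial
\[
\prod_{\gamma\in\Gamma}\Bigl(1+\sum_it_i\,\gamma\phi_i\Bigr)\in k[t_1,\dots,t_l]
\]
are sections of $\mathscr O_Y(H)$, by the same computation. Let $L$ be the
algebraic closure in $k$ of the field they generate. Every $\gamma\phi_i$ is
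algebraic over $L$. Therefore $\kappa(Y,H)\geq\trdeg L\geq\trdeg L'$, which
proves (i).

In case (ii), the elements of each $\gamma L''$ are algebraic over $L$. So
\eqref{eq-basic} gives $u\in\Omega_L^{\otimes N}\otimes_Lk$. By Theorem
\ref{thm-crit}, $L$ is of general type. Hence $L\subset L_Y$, which proves (ii).
\end{proof}

\section{Proofs}\label{sec5}

We begin with a construction used for both Theorem \ref{thm-super} and Theorem
\ref{thm-forms}.

\begin{say}[Forms on fiber powers]\label{say-det}
Let $\mathscr M\subset\Omega^p_X(\log E)$ be an invertible subsheaf, and let
$\sigma_1,\dots,\sigma_n$ be nonzero sections of $\mathscr M^{\otimes m}$. Put
\[
x_i=\sigma_i/\sigma_1,\qquad x=(x_1,\dots,x_n),\qquad s=\trdeg_kk(x).
\]
Then $s$ is the dimension of the image of $F$ under
$(\sigma_1:\dots:\sigma_n)$.

Let $I$ be the homogeneous ideal of relations among the $x_i$ over $k$. Choose
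$e\geq1$ such that $I$ is generated in degrees at most $e$. Among the monomials of
degree $e$ in $x$, choose a $k$-basis $y_1,\dots,y_\rho$ of their span. Write each
such monomial as $y=\sum_ic_{y,i}y_i$, and let $L_0\subset k$ be the field
generated by the $c_{y,i}$. These relations span $I_e$, so they cut out an
$s$-dimensional subvariety of $\mathbb P^{n-1}_k$. They are defined over $L_0$.
Hence
\begin{equation}\label{eq-trdeg}
\trdeg_{L_0}L_0(x)=s .
\end{equation}

Let $a$ be the largest integer such that $\mathscr M\subset\Koz^a$ at the generic
point. The same inclusion then holds over $Y^\circ$, so we get a nonzero
homomorphism
\begin{equation}\label{eq-graded}
\mathscr M\to f^*\Omega_{(Y,D)}^{\otimes a}\otimes\Omega^{p-a}_{X/Y}(\log E).
\end{equation}
Let $\alpha$ be a multivalued rational section of $\mathscr M$ with
$\alpha^{\otimes m}=\sigma_1$, and let $\bar\alpha$ be its image under
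\eqref{eq-graded}.

On $X^{(\rho)}$ put $\delta=\det(p_j^*y_i)$. The $y_i$ stay linearly independent on
the geometric generic fiber, so $\delta\neq0$. Replacing the row of $y_i$ by the
row of $y$ multiplies $\delta$ by $c_{y,i}$. Therefore
\[
\delta\cdot\textstyle\bigotimes_jp_j^*\sigma_1^{\otimes e}\qquad\text{and}\qquad
c_{y,i}\,\delta\cdot\bigotimes_jp_j^*\sigma_1^{\otimes e}
\]
are regular sections of $\bigotimes_jp_j^*\mathscr M^{\otimes me}$. Put
\[
\omega=\delta^{1/me}\;p_1^*\bar\alpha\cdots p_\rho^*\bar\alpha ,
\]
where the product is the tensor product on the first factor of \eqref{eq-graded}
and the exterior product on the second. Let $\phi_1,\dots,\phi_l$ be $me$-th
roots of the nonzero $c_{y,i}$. Then $\omega$ is a nonzero
$(a\rho,(p-a)\rho)$-form for the family $X^{(\rho)}\to Y$, and $\omega$ and all
$\phi_i\omega$ are regular. The field $L'=\C(\phi_1,\dots,\phi_l)$ is finite over
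$L_0$.
\end{say}

\begin{proof}[Proof of Theorem \ref{thm-super}]
Since $L_Y\subset L_X$, we may assume that $p=\ess(X,E)$ is positive. Let
$\mathscr M$ be the saturated line bundle spanned by $\bigwedge^p\Omega_{L_X}$.
Choose $\sigma_1,\dots,\sigma_n\in S_m(L_X)$ such that $L_X$ is algebraic over
$\C(x)$, and apply \ref{say-det}. Then $s$ is the dimension of the image of $F$
in $C(X,E)$.

We claim that $\omega$ is basic over $L'$. The form $\alpha$ is a wedge product of
$p$ of the $dx_i$, multiplied by a function $\xi$ that is algebraic over $\C(x)$.
Put $\Lambda_1=L'(x,\xi)$. By \eqref{eq-trdeg}, $\Omega^1_{\Lambda_1/L'}$ has
dimension $s$, and a basis of it stays independent modulo $\Omega_k$. Let
$V\subset\Omega_{\Lambda_1}$ be the $p$-dimensional span of the $dx_i$. The kernel
of $V\to\Omega^1_{\Lambda_1/L'}$ has dimension $p-s$ and lies in
$\Omega_{L'}\otimes\Lambda_1$. Extending a basis of this kernel to a basis of
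$V$, we see that $a=p-s$ and that $\bar\alpha$ comes from
$\Omega_{L'}^{\otimes a}\otimes\Omega^s_{\Lambda_1/L'}$.

Now let $\Lambda$ be generated by the $\rho$ copies of $\Lambda_1$ and by
$\delta^{1/me}$. Its transcendence degree over $L'$ is at most $\rho s$, and that
of $k\Lambda$ over $k$ equals $\rho s$. So the two are equal, which proves the
claim.

By Theorem \ref{thm-higgs}(ii), $L_0\subset L_Y$. Hence
\[
s=\trdeg_kk(x)\leq\trdeg_{L_Y}L_Y(x)\leq\trdeg_{L_0}L_0(x)=s .
\]
As $L_X$ is algebraic over $L_Y(x)$, we obtain
\begin{equation}\label{eq-disjoint}
\ess(X,E)-\ess(Y,D)=\trdeg_{L_Y}L_X=\trdeg_kkL_X=s .
\end{equation}
Finally, restrict \eqref{eq-graded} to $F$. Since $p-a=s$, some component of it
embeds $\mathscr M|_F$ in $\Omega^s_F(\log E_F)$. We have
$\kappa(F,\mathscr M|_F)\geq s$. So $s\leq\ess(F,E_F)$ by Theorem
\ref{thm-core}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-image}]
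Pulling back pluricanonical forms shows that the algebraic closure of $\C(Z)$ in
$\C(X)$ is of general type. So $\C(Z)\subset L_X$. By \eqref{eq-disjoint},
elements of $L_X$ that are algebraically independent over $L_Y$ remain so over
$k$. Therefore
\[
\dim g(F)=\trdeg_{L_Y}L_Y\C(Z)\geq\dim Z-\ess(Y,D).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-forms}]
We may assume that $\kappa(X,\mathscr M)\geq0$. Apply \ref{say-det} to sections
with $\trdeg\C(x)=\kappa(X,\mathscr M)$. By \eqref{eq-trdeg},
\[
\trdeg L'\geq\kappa(X,\mathscr M)-s\geq\kappa(X,\mathscr M)-\kappa(F,\mathscr M|_F).
\]
Take $u$ and $H$ as in Theorem \ref{thm-higgs}(i). Apply Theorem
\ref{thm-cp}(ii) to the quotient of $\Omega_{(Y,D)}^{\otimes N}$ by
$\mathscr O_Y(\dv u)$. It shows that $c(K_Y+D)-\dv u$ is pseudo-effective for some
$c>0$. Hence so is $c(K_Y+D)-H$. By \cite[V.2.7]{N},
$\kappa_\sigma(Y,K_Y+D)\geq\kappa(Y,H)\geq\trdeg L'$.
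\end{proof}

We turn to the variation. Recall that $\Var(Z/Y)$ is the least transcendence
degree of an algebraically closed subfield of $\bar k$ over which $Z_{\bar k}$ is
birationally defined.

\begin{proof}[Proof of Theorem \ref{thm-var}]
\emph{Step 1. A family of maximal variation.}
We may assume that $\Var(Z/Y)>0$. Choose a subfield of $\bar k$ realizing the
minimum, and spread out. We get a fiber space $g\colon T\to B$ of maximal
variation with
\[
\dim B=\Var(Z/Y),\qquad\C(B)\subset\bar k,
\]
such that $T_{\bar k}$ is birational to $Z_{\bar k}$. By specialization, the
geometric generic fiber of $g$ has a good minimal model. Let $s$ be its
dimension.

By \cite[Theorem 0.3 and Lemma 6.1]{AK}, after a generically finite base change
and a modification we may assume that $g$ is weakly semistable. That is, $B$ is
smooth, $g$ is flat and toroidal with reduced fibers, and the boundary of $T$ is
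the preimage of that of $B$. Moreover, $T$ has rational Gorenstein singularities.
In particular, the generic fiber is smooth, and $\omega_{T/B}$ is the determinant
of the bundle of relative logarithmic $1$-forms.

By \cite[Theorem 1.1]{K}, maximal variation and the existence of a good minimal
model imply that $\det g_*\omega_{T/B}^{\otimes m}$ is big for some $m$. Choose
nonzero sections $\lambda_0,\dots,\lambda_l$ of a power
$(\det g_*\omega_{T/B}^{\otimes m})^{\otimes e}$ such that the
$\lambda_i/\lambda_0$ contain a transcendence basis of $\C(B)$.

Let $\rho$ be the rank of $g_*\omega_{T/B}^{\otimes m}$, and let $T^\rho$ be the
$\rho$-fold fiber power of $T$ over $B$. Over a big open subset of $B$, the
inclusion of the determinant in the $\rho$-th tensor power turns $\lambda_i$ into
a nonzero section $\delta_i$ of $\omega_{T^\rho/B}^{\otimes me}$. These sections
extend to all of $T^\rho$, because $T^\rho$ is Cohen--Macaulay and flat over $B$.

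For a suitable finite extension $k'$ of $k$, we have
$\C(T^\rho)\subset k'\C(X^{(\rho)})$. Put
\[
\omega=\delta_0^{1/me},\qquad\phi_i=(\lambda_i/\lambda_0)^{1/me}.
\]
Then $\omega$ is a nonzero $(0,\rho s)$-form for $X^{(\rho)}\to Y$. It is basic
over $\C(\phi_1,\dots,\phi_l)$: take for $\Lambda$ the field $\C(T^\rho)$ with the
necessary roots adjoined.

\smallskip\noindent\emph{Step 2. Regularity.}
We show that each $\delta_i$ is a regular multivalued section of
$\Omega^{\rho s}_{X^{(\rho)}/Y}(\log E^{(\rho)})^{\otimes me}$ along every prime
divisor $P\subset X^{(\rho)}$ that meets the preimage of $Y^\circ$.

Suppose first that $P$ dominates $Y$. The rational map of generic fibers
$X^{(\rho)}_{k'}\dashrightarrow T^\rho_{k'}$ is defined in codimension one. So it
pulls $\delta_i$ back to a regular tensor.

Otherwise $P$ dominates a prime divisor $Q\subset Y$. Choose a smooth projective
model $h\colon W\to Y'$ of $k'\subset k'\C(X^{(\rho)})$ that maps to both
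$X^{(\rho)}\to Y$ and $T^\rho\to B$. Let $P'\subset W$ lie over $P$, and put
$Q'=h(P')$. At the generic point of $P$,
\[
\Omega^1_{X^{(\rho)}/Y}(\log E^{(\rho)})
=\Omega^1_{X^{(\rho)}}(\log P)\big/\Omega^1_Y(\log Q).
\]
This is the definition if $Q\subset D$, and it follows from smoothness if
$Q\not\subset D$. By Lemma \ref{lem-log}(i), the pull-back of this bundle to the
generic point of $P'$ is
\[
\Omega^1_W(\log P')\big/h^*\Omega^1_{Y'}(\log Q').
\]
Under each of the $\rho$ maps $W\to T$, the relative logarithmic $1$-forms of $g$
pull back into this quotient. So $\omega_{T^\rho/B}$ maps to its $\rho s$-th
exterior power, and $\delta_i$ is regular along $P'$.

Thus $\omega$ and all $\phi_i\omega$ are regular. By Theorem
\ref{thm-higgs}(ii), the elements of $\C(B)$ are algebraic over $L_Y$. Hence
$\dim B\leq\ess(Y,D)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-mrc}]
Apply Theorem \ref{thm-var} to the relative maximal rationally connected
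fibration. Note that $\ess(Y,D)=\dim Y$ means that $K_Y+D$ is big.
\end{proof}

For Theorem \ref{thm-add} we need a well-known lemma, whose short proof we
include.

\begin{lem}\label{lem-rc}
Let $r\colon F\dashrightarrow R$ be a dominant rational map of smooth projective
varieties with rationally connected general fibers. Then $r^*$ identifies the
sections of $(\Omega^1_R)^{\otimes N}$ with those of $(\Omega^1_F)^{\otimes N}$.
Consequently, $L_F=L_R$ and $S_m(L_F)=S_m(L_R)$.
\end{lem}

\begin{proof}
We may assume that $r$ is a morphism. A rationally connected manifold has no
nonzero holomorphic covariant tensor of positive degree. So every section of
$(\Omega^1_F)^{\otimes N}$ is the pull-back of a rational tensor on $R$.

Let $Q\subset R$ be a prime divisor. By \cite{GHS}, $r$ has a section over a
general complete intersection curve. Hence $r^*Q$ has a component of multiplicity
one that dominates $Q$. The map $r$ is smooth at its generic point, so the tensor
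has no pole along $Q$. The last assertion follows by taking ratios of sections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-add}]
By Theorem \ref{thm-super}, only the inequality $\geq$ needs proof.

\smallskip\noindent\emph{Step 1. Reduction to a special base.}
After a birational base change, we may assume that $Y\to C(Y,D)$ is a morphism.
Let $G$ be a very general fiber, and put $X_G=f^{-1}(G)$, both with the induced
boundaries. On a suitable model of $X$, the variety $X_G$ maps to the
corresponding fiber of $C(X,E)\to C(Y,D)$. By Theorem \ref{thm-core}(iii), the
very general fibers of this map are special. Over a dense open subset of the
target it extends to a log smooth family, and removing a divisor does not
decrease $\ess$. So Theorem \ref{thm-super} gives
\[
\ess(X_G)\leq\ess(X,E)-\ess(Y,D).
\]
It is therefore enough to prove $\ess(X_G)\geq\ess(F)$. Since $G$ is special, we
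may assume that $(Y,D)$ is special. We may also assume that $s=\ess(F)>0$.

\smallskip\noindent\emph{Step 2. A constant norm.}
By Corollary \ref{cor-mrc}, the rational quotients of the fibers form a
birationally isotrivial family. So there are a finite Galois cover $Y'$ of a big
open subset of $Y\setminus D$, with $Y'$ smooth and group $\Gamma$, and a rational
map
\[
X'=X\times_YY'\dashrightarrow R
\]
to a smooth projective variety, which restricts to the rational quotient map on a
very general fiber. Put $S_m=S_m(L_R)$. By Lemma \ref{lem-rc}, $\trdeg L_R=s$, and
$S_m$ restricts isomorphically onto the corresponding space of a very general
fiber. Elements of $S_m$ pull back to regular sections of
$(\Omega^s_{X'})^{\otimes m}$.

Let $\eta$ be a K\"ahler form on $X$, and put $d=\dim F$. For $\sigma\in S_m$,
write locally $\sigma=\alpha^{\otimes m}$ with $\alpha$ multivalued. Then
$|\sigma|^{2/m}:=i^{s^2}\alpha\wedge\bar\alpha$ is a well-defined continuous form
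on $X'$. The function
\[
\|\sigma\|_y=\int_{X'_y}|\sigma|^{2/m}\wedge\eta^{d-s}
\]
is continuous on $Y'$, because $X'\to Y'$ is smooth and proper. For general $y$,
Fubini's theorem gives
\[
\|\sigma\|_y=v\int_{C(R)}|\sigma|^{2/m},
\]
where $v>0$ is the $\eta$-volume of a general fiber of
$X'\dashrightarrow C(R)\times Y'$. Hence $\|\sigma\|_y$ does not depend on
$y\in Y'$, and it is positive if $\sigma\neq0$.

\smallskip\noindent\emph{Step 3. The Galois action.}
An element $\gamma\in\Gamma$ induces isomorphisms $X'_y\to X'_{\gamma y}$, which
respect cores. So for very general $y$ there is
$g_\gamma(y)\in\mathrm{GL}(S_m)$ such that
\[
(\gamma^*\sigma)|_{X'_y}=(g_\gamma(y)\sigma)|_{X'_y}\qquad\text{for all }
\sigma\in S_m .
\]
The entries of $g_\gamma$ are rational functions on $Y'$. They are bounded,
because $g_\gamma(y)$ preserves the function $\|\cdot\|$ on $S_m$. So they are
constant.

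It follows that $\gamma$ preserves the field $L_1$ of ratios of elements of equal
degree in $S=\bigoplus S_m$. It therefore preserves $L_R$, which is the algebraic
closure of $L_1$ in $\C(X')$. Now $\gamma^*\sigma$ and $g_\gamma\sigma$ both lie
in $(\bigwedge^s\Omega_{L_R})^{\otimes m}$ and agree on general fibers, so they
are equal. Thus $\Gamma$ acts on the ring $S$ of forms on $X'$.

Put $L=L_R\cap\C(X)$. The ring $S$ is integral over $S^\Gamma$. Hence, for some
$m$, the ratios of elements of $S_m^\Gamma$ contain a transcendence basis of $L$,
and $\trdeg L=s$.

\smallskip\noindent\emph{Step 4. Regularity on $X$.}
We show that $S_m^\Gamma\subset S_m(L)$. Let $\sigma\in S_m^\Gamma$, and let
$P\subset X$ be a prime divisor. The form $\sigma$ is logarithmic by Lemma
\ref{lem-log}(ii), which settles the case $P\subset E$. If $P$ dominates $Y$, then
$X'\to X$ is \'etale over the generic point of $P$, so $\sigma$ has no pole
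there.

In the remaining case, $P=f^{-1}(Q)$ over $Y\setminus D$ for a prime divisor $Q$.
Let $Q'\subset Y'$ lie over $Q$, and let $P'\subset X'$ be its preimage, which is
irreducible. By Step 2, no nonzero homogeneous element of $S$ vanishes
identically on a fiber over $Q'$. So every nonzero element of $L_1$ is a unit at
the generic point of $P'$. The valuation of $P'$ is therefore trivial on $L_1$,
and hence on $L_R$. Thus $L$ is contained in the local ring of $P$, and $\sigma$
is regular along $P$.

So $L$ is of general type, and $\ess(X,E)\geq s$.
\end{proof}

\section{An example with open fibers}\label{sec6}

The example attaches a half-point to a fixed surface, at a point that moves along
a boundary curve.

\begin{proof}[Proof of Theorem \ref{thm-ex}]
Consider the four lines $x=0$, $y=0$, $x+y=1$, and the line at infinity in
$\mathbb P^2$. Let $Z$ be the blow-up of the origin, with exceptional curve $C$,
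and let $E_Z$ be the reduced total transform of the four lines. Using the
coordinate $w=y/x$, identify $\C^*$ with the set of points of $C$ that lie on no
other component of $E_Z$.

Blow up $Z\times\C^*$ along the graph of $\C^*\subset Z$, and take the strict
transform of $E_Z\times\C^*$ as boundary. All strata are smooth over $\C^*$. So
this pair extends to a log smooth family
$(X,E)\to(\mathbb P^1,\{0,\infty\})$. On each fiber over $\C^*$, both blow-ups are
crepant. Hence $K_F+E_F$ is the pull-back of $\mathscr O_{\mathbb P^2}(1)$, and it
is big.

Put
\[
U^+=Z\setminus(E_Z-C)=\{(x,w)\in\C^2\mid w\neq0,\ x(1+w)\neq1\}.
\]
The center of the second blow-up is $x=w-t=0$, where $t$ is the coordinate on
$\C^*$. Setting $w=t+xz$, we find
\[
U:=X\setminus E=\{(x,t,z)\in\C^3\mid t\neq0,\ (x,t+xz)\in U^+\}.
\]
The morphisms
\[
U\to U^+,\ (x,t,z)\mapsto(x,t+xz),\qquad\text{and}\qquad
U^+\to\C^*,\ (x,w)\mapsto w,
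\]
are smooth and surjective, and their general fibers are isomorphic to $\C^*$.

Let $q\colon U_1\to U_2$ be either of them. We claim that
$\ess(U_1)\leq\ess(U_2)$. Apply Theorem \ref{thm-super} over a small dense open
subset of $U_2$. Since $\C^*$ is special, the function field $L$ of the core of
$U_1$ is contained in $\C(U_2)$. So the elements of $S_m(L)$ are pull-backs of
rational tensors on $U_2$. These tensors are regular on $U_2$ because $q$ is
smooth and surjective, and they are logarithmic by Lemma \ref{lem-log}(ii). Thus
$L$ is of general type for $U_2$, which proves the claim. We conclude that
\[
\ess(U)\leq\ess(U^+)\leq\ess(\C^*)=0.\qedhere
\]
\end{proof}

\begin{rem}
In this example the log canonical models of the fibers are all isomorphic, and
$\kappa(X,K_X+E)=2$, as \eqref{eq-popa} predicts. The exceptional curve of a
single fiber is contracted to a point of $C$. As the fiber moves, these curves
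sweep out a divisor that dominates $C$. So $C$ belongs to the orbifold base of
every fiber but not to that of the total space.
\end{rem}

\end{document}
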